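# A short proof of Kulikov's embedding theorems, without games or squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let κ be uncountable with $\kappa^{<\kappa}=\kappa$. Under additional combinatorial hypotheses, Kulikov embedded $\mathcal P(\kappa)$, ordered by inclusion modulo versions of the nonstationary ideal, into the Borel equivalence relations on $2^\kappa$. We give one short proof of both of his main theorems. It needs no additional hypotheses, and it embeds every analytic quasi-order strictly between the identity and $E_0$.

## 1. Introduction

Throughout, κ is uncountable and $\kappa^{<\kappa}=\kappa$, so κ is regular. We identify $2^\kappa$ with $\mathcal P(\kappa)$. We write $\le_B$ for Borel reducibility, $<_B$ for its strict part, $\mathrm{id}$ for equality on $\mathcal P(\kappa)$, and $E_0$ for equality modulo bounded sets.

Write $X\subseteq_{\rm NS}Y$ if $X\cap C\subseteq Y$ for some club $C\subseteq\kappa$. For regular $\lambda<\kappa$, define $X\subseteq_{{\rm NS}(\lambda)}Y$ in the same way using λ-clubs. These are the unbounded sets that contain their limit points of cofinality λ.

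### Previous results

Friedman and Hyttinen [2] found two incomparable Borel equivalence relations in this setting and showed that the Glimm–Effros dichotomy fails. Kulikov (now Weinstein) then proved the following [8, Theorems 11 and 12].

**(K1)** Suppose that $\lambda<\kappa$ is regular and that the λ-club filter on κ is characterized by the cub game of length λ. Then there is a one-to-one embedding of $(\mathcal P(\kappa),\subseteq_{{\rm NS}(\lambda)})$ into the Borel equivalence relations strictly between $\mathrm{id}$ and $E_0$.

**(K2)** Suppose that $\kappa=\omega_1$, or that $\kappa=\lambda^+$ and $\square_\lambda$ holds. Then $(\mathcal P(\kappa),\subseteq_{\rm NS})$ embeds into the Borel equivalence relations.

The proof of (K1) uses games of length λ, together with reductions that transfer information along a club. The proof of (K2) adds square sequences, nonreflecting stationary sets, elementary submodels, nonreducibility theorems for products, and a case analysis over cofinalities. The game method is used again in [4]. I know of no other proof of (K1) or (K2).

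### What is new

A quasi-order $\preceq$ on $\mathcal P(\kappa)$ is *analytic* if there is a Borel set $W\subseteq\mathcal P(\kappa)^3$ such that
$$X\preceq Y\iff\exists w\ (X,Y,w)\in W.$$

> **Theorem.** For every analytic quasi-order $\preceq$ on $\mathcal P(\kappa)$ there is a one-to-one map $F$ from $\mathcal P(\kappa)$ to the Borel equivalence relations on $2^\kappa$ such that, for all $X,Y\subseteq\kappa$,
> $$\mathrm{id}<_BF(X)<_BE_0\qquad\text{and}\qquad X\preceq Y\iff F(X)\le_BF(Y).$$

The condition "$w$ is a club (or a λ-club) and $X\cap w\subseteq Y$" quantifies only over ordinals below κ, so it is Borel. Hence $\subseteq_{\rm NS}$ and $\subseteq_{{\rm NS}(\lambda)}$ are analytic, and the Theorem gives:

- (K1) without the game hypothesis;
- (K2) without squares, also for inaccessible κ, and with the range strictly between $\mathrm{id}$ and $E_0$.

The simplification comes from treating clubs only as witnesses. We take a family of pairwise incomparable relations, one for each $Z\subseteq\kappa$. The relation $F(X)$ contains a copy of the $Z$-th relation for every finite chain of witnesses leading from $Z$ to $X$. Reductions are obtained by appending a witness. All nonreducibility statements follow from one lemma, proved by choosing an ω-sequence of ordinals. Uncountable cofinalities need no separate treatment.

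**Credit.** Our building blocks are Kulikov's relations, which generalize an example from [2]. The repetition of invariants in Lemma 1 and the alternation in Lemma 2 adapt ideas from [8, Theorems 30 and 27]. Summing over a Borel family of incomparable relations is the technique of Adams and Kechris [1], which Gao [5] applied to analytic equivalence relations in the classical setting. No result from these papers is used below.

### Conventions and standard facts

For $|I|=\kappa$, a basic open subset of $\mathcal P(I)$ is obtained by deciding the membership of fewer than κ elements. There are κ basic open sets. The Borel sets are generated from them by complements and unions of size at most κ. Thus a map $f$ into $\mathcal P(I)$ is Borel if and only if each set $\{z:i\in f(z)\}$ is Borel.

By a *space* we mean a homeomorphic copy of $\mathcal P(\kappa)$. Finite products of spaces are spaces. So are disjoint unions of ω spaces, because $\mathcal P(\kappa)$ is partitioned by the basic open sets $\{x:\min x=n\}$ for $n<\omega$ and $\{x:x\cap\omega=\varnothing\}$.

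Besides elementary properties of clubs, we use two standard facts, both also used in [8].

**Baire category** [3, 6]. Call a set *comeagre* if it contains an intersection of κ dense open sets. An intersection of κ comeagre sets is nonempty. Every Borel map between spaces has a continuous restriction to some comeagre set.

**Splitting** [7, Theorem 8.10]. The set $\{\delta<\kappa:\operatorname{cf}\delta=\omega\}$ can be partitioned into κ stationary sets.

## 2. The building blocks and their sums

By splitting, fix $c:\kappa\to\kappa$ such that $\{\delta:\operatorname{cf}\delta=\omega,\ c(\delta)=i\}$ is stationary for every $i<\kappa$.

A set $g\subseteq\kappa$ *oscillates* at a nonzero limit ordinal $\delta<\kappa$ if both $\delta\cap g$ and $\delta\setminus g$ are cofinal in δ. For $A\subseteq\kappa$ put
$$K_A=\{g\subseteq\kappa:\ c(\delta)\in A\text{ whenever }g\text{ oscillates at }\delta\}.$$
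If $g\triangle h$ oscillates at δ, then so does $g$ or $h$. So $K_A$ is a group under symmetric difference. Also,
$$g\in K_A\iff g\cap\alpha\in K_A\text{ for all }\alpha<\kappa.\tag{1}$$
In particular $K_A$ is closed. The condition $g\in K_A$ is Borel in the pair $(g,A)$, since it quantifies only over ordinals below κ.

Define an equivalence relation $R_A$ on $\mathcal P(\kappa)$ by
$$x\mathrel{R_A}y\iff x\triangle y\text{ is bounded and belongs to }K_A.$$
Note that $R_\kappa=E_0$.

For a space $U$ and a Borel map $\sigma:U\to\mathcal P(\kappa)$, define the *sum* $R^\sigma$ on $U\times\mathcal P(\kappa)$ by
$$(u,x)\mathrel{R^\sigma}(v,y)\iff u=v\ \text{ and }\ x\mathrel{R_{\sigma(u)}}y.$$
For each $u$, the map $x\mapsto(u,x)$ reduces $R_{\sigma(u)}$ to $R^\sigma$.

**Lemma 1.** *The relation $R^\sigma$ is Borel, and $\mathrm{id}\le_BR^\sigma\le_BE_0$.*

*Proof.* We may assume $U=\mathcal P(\kappa)$. The map $u\mapsto(u,\varnothing)$ reduces $\mathrm{id}$ to $R^\sigma$.

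The set $I=\{(\alpha,p):\alpha<\kappa,\ p\subseteq\alpha\}$ has size κ. Define a Borel map $t$ into $\mathcal P(I)$ by
$$t(u,x)=\{(\alpha,p)\in I:\ p\triangle(x\cap\alpha)\in K_{\sigma(u)}\}.$$
Since $K_{\sigma(u)}$ is a group, $t(u,x)=t(u,y)$ holds exactly when $(x\triangle y)\cap\alpha\in K_{\sigma(u)}$ for all α. By (1), this means $x\triangle y\in K_{\sigma(u)}$. Now put
$$r(u,x)=x\ \sqcup\ (u\times\kappa)\ \sqcup\ (t(u,x)\times\kappa)\ \subseteq\ \kappa\sqcup(\kappa\times\kappa)\sqcup(I\times\kappa).$$
Then $|r(u,x)\triangle r(v,y)|<\kappa$ if and only if $x\triangle y$ is bounded, $u=v$, and $t(u,x)=t(v,y)$. These three conditions say that $(u,x)\mathrel{R^\sigma}(v,y)$. After identifying the set on the right with κ, the map $r$ is therefore a Borel reduction to $E_0$. Since $E_0$ is Borel, so is $R^\sigma$. ∎

**Lemma 2.** *If $R_A\le_BR^\sigma$, then $A\subseteq\sigma(u)$ for some $u\in U$.*

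*Proof.* Let $f$ be a Borel reduction. Let $H$ consist of the bounded subsets of κ and their complements, so $|H|=\kappa$.

*Step 1: finding $u$.* Let $D$ be a comeagre set such that $f{\restriction}D$ is continuous. Translations are homeomorphisms, so by Baire category there is $z$ with $z\triangle h\in D$ for all $h\in H$. Translations also preserve $R_A$. Replacing $f$ by $g\mapsto f(z\triangle g)$, we may therefore assume that $f{\restriction}H$ is continuous.

Write $f(g)=(\pi(g),\varphi(g))$. Translating the second coordinate preserves $R^\sigma$, so we may also assume $\varphi(\varnothing)=\varnothing$. Put $u=\pi(\varnothing)$ and $B=\sigma(u)$. For $g\in K_A$, the reduction property for the pair $(g,\varnothing)$ reads
$$g\text{ is bounded}\iff\pi(g)=u,\ \ \varphi(g)\in K_B,\ \text{ and }\varphi(g)\text{ is bounded}.$$
Every $g\in H\cap K_A$ is the limit of the bounded sets $g\cap\alpha\in H\cap K_A$. Their images lie in the closed set $\{u\}\times K_B$, so by continuity $f(g)$ does too. Consequently,
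$$\text{for }g\in H\cap K_A:\quad\varphi(g)\in K_B,\ \text{ and }\varphi(g)\text{ is bounded iff }g\text{ is bounded}.\tag{2}$$

*Step 2: showing $A\subseteq B$.* For finite $s\subseteq\kappa$ let
$$e_s=\{\xi<\kappa:\ |s\cap(\xi+1)|\text{ is odd}\}.$$
This is a finite union of intervals, so it oscillates nowhere and belongs to $H\cap K_A$. It is unbounded exactly when $|s|$ is odd. By (2), the same is true of $\varphi(e_s)$. Hence we can choose $\gamma(s)<\kappa$, above all elements of $s$, such that $\gamma(s)\in\varphi(e_s)$ if and only if $|s|$ is odd.

By continuity, choose $\beta(s)$ with $\gamma(s)<\beta(s)<\kappa$ such that, for every $g\in H$ agreeing with $e_s$ below $\beta(s)$,
$$\gamma(s)\in\varphi(g)\iff|s|\text{ is odd}.\tag{3}$$

Let $i\in A$. The ordinals δ such that $\beta(s)<\delta$ for all finite $s\subseteq\delta$ form a club. Choose such a δ with $\operatorname{cf}\delta=\omega$ and $c(\delta)=i$. Recursively choose $\alpha_0<\alpha_1<\cdots$ cofinal in δ so that
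$$\alpha_n\ge\beta(s_n),\qquad\text{where }s_n=\{\alpha_k:k<n\}.$$
Let
$$g=\bigcup_{n<\omega}[\alpha_{2n},\alpha_{2n+1}).$$
This set is bounded in κ and oscillates only at δ. Since $c(\delta)\in A$, we have $g\in H\cap K_A$, and so $\varphi(g)\in K_B$ by (2).

The set $g$ agrees with $e_{s_n}$ below $\alpha_n$. By (3), $\gamma(s_n)\in\varphi(g)$ if and only if $n$ is odd. Since $\alpha_{n-1}<\gamma(s_n)<\alpha_n$ for $n\ge1$, the set $\varphi(g)$ oscillates at δ. Therefore $i=c(\delta)\in B$. ∎

## 3. Proof of the Theorem

For $X\subseteq\kappa$ put
$$X^*=\{2\cdot\alpha:\alpha\in X\}\cup\{2\cdot\alpha+1:\alpha\in\kappa\setminus X\}.$$
The map $X\mapsto X^*$ is continuous, $X^*$ is neither $\varnothing$ nor κ, and $X^*\subseteq Z^*$ implies $X=Z$.

Fix a Borel set $W$ witnessing that $\preceq$ is analytic. By coding the pair $(Y,w)$ into the witness, we may assume that $w$ determines $Y$ whenever $(X,Y,w)\in W$. This is needed only to make $F$ one-to-one.

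Let $U=\bigsqcup_{1\le m<\omega}\mathcal P(\kappa)^{2m}$. Call
$$u=(Z_0,w_0,\dots,Z_n,w_n)\in U$$
a *chain to $X$* if $(Z_k,Z_{k+1},w_k)\in W$ for all $k\le n$, where $Z_{n+1}$ stands for $X$. Define a Borel map $\sigma_X:U\to\mathcal P(\kappa)$ by
$$\sigma_X(u)=\begin{cases}Z_0^*&\text{if }u\text{ is a chain to }X,\\ \varnothing&\text{otherwise.}\end{cases}$$
Let
$$F(X)=R^{\sigma_X},$$
regarded as a relation on $2^\kappa$ through one fixed homeomorphism $U\times\mathcal P(\kappa)\cong2^\kappa$.

By Lemma 1, $F(X)$ is Borel and $\mathrm{id}\le_BF(X)\le_BE_0$. Since $\preceq$ is transitive, the nonempty values of $\sigma_X$ are exactly the sets $Z^*$ with $Z\preceq X$. In particular, $R_{X^*}\le_BF(X)$.

**If $X\preceq Y$, then $F(X)\le_BF(Y)$.** Choose $w$ with $(X,Y,w)\in W$, and let $j(u)=u^\frown(X,w)$. The map $j$ is a continuous injection, and $u$ is a chain to $X$ if and only if $j(u)$ is a chain to $Y$. Thus $\sigma_Y\circ j=\sigma_X$, and $(u,x)\mapsto(j(u),x)$ reduces $F(X)$ to $F(Y)$.

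**If $F(X)\le_BF(Y)$, then $X\preceq Y$.** We have $R_{X^*}\le_BF(Y)$. By Lemma 2, the nonempty set $X^*$ is contained in a value of $\sigma_Y$. So $X^*\subseteq Z^*$ for some $Z\preceq Y$, and then $X=Z$.

**Both bounds are strict.** No value of $\sigma_X$ equals κ, so Lemma 2 gives $E_0=R_\kappa\not\le_BF(X)$. Next, let τ be the constant map on $U$ with value $\varnothing$. Lemma 2 gives
$$R_{X^*}\not\le_BR^\tau.\tag{4}$$
Since $R_{X^*}\le_BF(X)$ and $\mathrm{id}\le_BR^\tau$, it follows that $F(X)\not\le_B\mathrm{id}$.

**$F$ is one-to-one.** Let $X\ne Y$, and choose $w$ with $(X,X,w)\in W$. Then $u=(X,w)$ is a chain to $X$ but not to $Y$. On $\{u\}\times\mathcal P(\kappa)$, the relations $F(X)$ and $F(Y)$ are therefore $R_{X^*}$ and $R_\varnothing$ respectively. These differ by (4), because $R_\varnothing\le_BR^\tau$. ∎
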